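\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{The subgroup-closed saturated formations determined by Sylow normalizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{teor}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{de}{Definition}
\newtheorem{ex}{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mbox{\normalfont\scshape n}}
\newcommand{\adj}{\leftrightarrow}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\begin{document}
\maketitle

\begin{abstract}
A class of finite groups is determined by Sylow normalizers if it contains a group exactly when it contains the normalizers of its Sylow subgroups. In the soluble universe, the subgroup-closed saturated formations with this property are known to correspond to graphs on sets of primes. We classify them in the universe of all finite groups. Each is given by a graph, closed under two rules coming from the Sylow graphs and coprime automorphisms of simple groups, together with a set of primes for each simple group. All of them turn out to be determined already by the automisers $N_G(G_p)/G_pC_G(G_p)$.

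We also construct a soluble group and an insoluble group whose Sylow normalizers are isomorphic for every prime dividing their order.
\end{abstract}

\section{Introduction}
Throughout, groups are finite, apart from algebraic groups.

Let $G_p$ denote a Sylow $p$-subgroup of a group $G$, and let $A_p(G)=N_G(G_p)/G_pC_G(G_p)$ be its automiser. Write $p\rightarrow q$ if $q$ divides $|A_p(G)|$. These arrows, with their directions ignored, are the edges of the \emph{Sylow graph} $\Gamma_A(G)$, whose vertex set is the set $\pi(G)$ of prime divisors of $|G|$. For a class $\F$ of groups put
\[\N\F=(G\mid N_G(G_p)\in\F\mbox{ for all }p\in\pi(G)).\]
The Sylow graph arose from the problem of finding the subgroup-closed saturated formations with $\N\F=\F$ (see \cite{KMP}). We solve this problem.

Let $\Gamma$ be a graph on a set of primes $\pi$. Call $p,q\in\pi$ \emph{adjacent}, written $p\adj q$, if they are equal or joined by an edge. A \emph{clique} is a set of pairwise adjacent primes of $\pi$. A \emph{coprime pair} $(S,E)$ at a prime $t$ consists of a non-abelian simple $t'$-group $S$ and a $t$-subgroup $E\ne1$ of $\Aut(S)$. By the classification of simple groups, $S$ is then of Lie type and $E$ is conjugate to a group of field automorphisms.

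\begin{de}
The graph $\Gamma$ is \emph{Sylow-closed} if the following hold.
\begin{itemize}
\item[(G1)] If $S$ is non-abelian simple and $\Gamma_A(S)\subseteq\Gamma$, then $\pi(S)$ is a clique.
\item[(G2)] If $(S,E)$ is a coprime pair at $t$, $\pi(S)$ is a clique and $t$ is adjacent to every prime dividing $|S:C_S(E)|$, then $\pi(S)\cup\{t\}$ is a clique.
\end{itemize}
A \emph{labelling} of $\Gamma$ assigns a set $\tau(T)\subseteq\pi$ to each isomorphism type of simple groups $T$, so that $\tau(C_q)=\{p\mid p\adj q\}$ for every prime $q$, and $\tau(S)\subseteq\tau(T)$ whenever $T$ is a section of $S$. It is \emph{admissible} if the following hold.
\begin{itemize}
\item[(T1)] For non-abelian simple $S$, we have $\pi(S)\subseteq\tau(S)$ if $\pi(S)$ is a clique, and $\tau(S)=\emptyset$ otherwise.
\item[(T2)] If $(S,E)$ is a coprime pair at $t$, $\pi(S)\cup\{t\}$ is a clique and $t\in\tau(T)$ for every composition factor $T$ of $C_S(E)$, then $t\in\tau(S)$.
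\end{itemize}
For any labelling, $\F(\Gamma,\tau)$ is the saturated formation locally defined by
\[f(p)=(G\mid p\in\tau(T)\mbox{ for every composition factor $T$ of }G)\]
for $p\in\pi$, and $f(p)=\emptyset$ for $p\notin\pi$.
\end{de}

\begin{teor}
Let $\F$ be a non-empty subgroup-closed saturated formation with canonical local definition $F$. The following are equivalent:
\begin{itemize}
\item[(i)] $\N\F=\F$;
\item[(ii)] a group $G$ lies in $\F$ if and only if $A_p(G)\in F(p)$ for all $p\in\pi(G)$;
\item[(iii)] $\F=\F(\Gamma,\tau)$ for a Sylow-closed graph $\Gamma$ and an admissible labelling $\tau$.
\end{itemize}
Every pair $(\Gamma,\tau)$ as in \emph{(iii)} defines a subgroup-closed saturated formation, and different pairs define different formations.
\end{teor}

The conditions on $(\Gamma,\tau)$ involve only simple groups and their coprime automorphisms. The equivalence of (i) and (ii) shows that the centralizers $C_G(G_p)$ may be disregarded altogether. In Section~\ref{appl} we deduce which covering-formations are determined by Sylow normalizers, and which subgroup-closed saturated formations are recognized by the Sylow graph. We also show that solubility cannot be decided from the isomorphism types of the Sylow normalizers (Theorem~\ref{sol}).

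The subject begins with Glauberman \cite{G} and with Bianchi, Gillio Berta Mauri and Hauck \cite{BGH}, who proved (i) for $p$-groups and for nilpotent groups, respectively. D'Aniello, De Vivo, Giordano and P\'erez-Ramos \cite{DGP} solved the problem in the soluble universe, where every graph occurs and no labelling is needed. Kazarin, Mart\'{\i}nez-Pastor and P\'erez-Ramos \cite{KMP} proved that almost simple groups have connected Sylow graphs. They deduced (i) for three families of covering-formations, including those whose graph is a disjoint union of cliques. The problem for arbitrary groups is also studied in \cite{DDG,KMP2}, and \cite{DDG} contains a solution of (i) which is not a covering-formation.\footnote{We have not been able to consult the texts of \cite{DDG,KMP2}, and quote \cite{DDG} from the accounts in \cite{KMP,Ru}. Russo also attributes to \cite{DDG} a characterization of formations satisfying (i), but does not state it.}

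The closest predecessor of our method is due to Russo \cite[Section~2]{Ru}. He gave a criterion for (i) for one family of formations: those locally defined by the soluble $\pi$-groups at a single prime and by all $\pi$-groups at the other primes of $\pi$. Condition (T2) generalizes one of his conditions. The use of scalars in Lemma~\ref{key} and of diagonal subgroups in Lemma~\ref{lift} and Theorem~\ref{suff} also appears there. The use of central elements of Sylow subgroups and of fine groups in Section~\ref{proof} follows \cite{KMP}.

\section{Preliminaries}
Our reference for formations is \cite[IV.3]{DH}. A group $G$ lies in $LF(f)$ if $G/C_G(H/K)\in f(p)$ for all chief factors $H/K$ and all $p\in\pi(H/K)$. All our formation functions satisfy $f(p)=\mathcal S_pf(p)$, where $\mathcal S_p$ is the class of $p$-groups. The condition then says that $G/O_{p'}(G)\in f(p)$ for all $p\in\pi(G)$, and the canonical local definition is $F(p)=f(p)\cap LF(f)$. If $LF(f)$ is subgroup-closed, then so is each $F(p)$. If all non-empty $f(p)$ are subgroup-closed Fitting classes, then so is $LF(f)$.

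The last remark applies to $\F(\Gamma,\tau)$, because its classes $f(p)$ are closed under sections and extensions. Note that all prime divisors of the order of a group in $f(p)$ are adjacent to $p$.

Wreath products $K\wr Y$ are regular. We often use that
\[N_{V\rtimes H}(Q)=C_V(Q)N_H(Q)\quad\mbox{for }Q\le H.\]
Also, if a prime $t\ne p$ does not divide $|A_p(G)|$, then every $t$-element of $N_G(G_p)$ centralizes $G_p$.

\begin{lem}\label{arrow}
(a) If $N\unlhd G$, then $A_p(G/N)$ is a quotient of $A_p(G)$, and the two are isomorphic if $N$ is a $p'$-group. If $G_p\le H\le G$, then $A_p(H)$ embeds in $A_p(G)$.

(b) If $z\in Z(G_p)$ has order $p$ and is conjugate to $z^k$ in $G$, then the order of $k$ modulo $p$ divides $|A_p(G)|$.
\end{lem}
\pf Part (a) follows from $N_{G/N}(G_pN/N)=N_G(G_p)N/N$, on viewing automisers as groups of outer automorphisms. For (b), the Frattini argument applied to $C_G(z)\unlhd N_G(\langle z\rangle)$ gives $g\in N_G(G_p)$ with $z^g=z^k$, while $G_pC_G(G_p)$ centralizes $z$.\qed

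\medskip
In the next two lemmas $\F=\F(\Gamma,\tau)$ for an arbitrary labelling.

\begin{lem}\label{hall}
Let $H\in\F$ and $p,t\in\pi$.

(a) $A_p(H)\in f(p)$. Hence $\Gamma_A(G)\subseteq\Gamma$ for every $G\in\N\F$.

(b) If $p\not\adj t$, then $C_H(H_p)$ contains a Sylow $t$-subgroup of $H$.
\end{lem}
\pf (a) The group $M=N_H(H_p)$ lies in $\F$, and $A_p(H)$ is a quotient of $M/O_{p'}(M)$.

(b) The group $H/O_{t'}(H)\in f(t)$ has order prime to $p$. By the Frattini argument $N_H(H_p)$ contains a Sylow $t$-subgroup of $H$. Now use (a).\qed

\medskip
Call a group $K$ \emph{full} if $K\in f(p)$ for all $p\in\pi(K)$.

\begin{lem}\label{full}
(a) If $K$ is full, then $K\in\F$ and $\pi(K)$ is a clique. Moreover, every $\pi(K)$-group whose non-abelian composition factors are sections of $K$ is full. Simple groups in $\F$ are full, and so are soluble groups whose primes form a clique.

(b) Let $B$ be a nilpotent normal subgroup of $M$. If $M/B\in\F$ and $M/C_M(B_s)\in f(s)$ for all $s\in\pi(B)$, then $M\in\F$.

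(c) Let $K$ be full and let $X$ be a $\pi$-group. Suppose that, for each $s\in\pi(X)\setminus\pi(K)$, the group $X_s$ is cyclic and $s$ is adjacent to all primes of $\pi(A_s(X))$. If $M\le X$ has a normal abelian Hall $\pi(K)'$-subgroup $B$, and its non-abelian composition factors are sections of $K$, then $M\in\F$.
\end{lem}
\pf Parts (a) and (b) follow from the definitions. In (c), $M/B$ is full. For $s\in\pi(B)$ the group $M/C_M(B_s)$ is abelian, and its $s'$-part acts faithfully on the subgroup of order $s$ of $B_s$. It lies in $f(s)$ by Lemma~\ref{arrow}(b), so (b) applies.\qed

\medskip
For groups of Lie type we refer to \cite{GLS,MT}, and for Sylow $e$-tori also to \cite{BMM}.

\begin{lem}\label{malle} \emph{\cite[Theorems 5.14 and 5.19]{Ma07}}
Let $\mathbf G$ be a simple simply connected algebraic group defined over $\mathbb F_q$, with Frobenius map $\sigma$. Let $p\nmid q$ be a prime dividing $|\mathbf G_\sigma|$, and let $e$ be the order of $q$ modulo $p$ (modulo $4$ if $p=2$). Then a Sylow $p$-normalizer of $\mathbf G_\sigma$ normalizes a Sylow $e$-torus of $\mathbf G$ or is a $\{2,3\}$-group.
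\end{lem}
The second alternative covers the exceptions in the cited theorems. For $p=3$ these are certain groups $SL_3(q)$, $SU_3(q)$ and $G_2(q)$ with self-centralizing extraspecial Sylow subgroups of order $27$. For $p=2$ they are the groups $Sp_{2n}(q)$ with $q\equiv\pm3\pmod 8$, in which a Sylow $2$-subgroup has $3$-power index in its normalizer.

\section{Properties of formations with $\N\F=\F$}\label{props}
In this section $\F$ is a non-empty subgroup-closed saturated formation with $\N\F=\F$, of characteristic $\pi$ and with canonical local definition $F$. We write $p\adj q$ if $C_q\in F(p)$, and for a simple group $T$ we put $\tau(T)=\{p\mid T\in F(p)\}$. The classification of simple groups is not needed here. The first lemma is contained in \cite{DGP}.

\begin{lem}
The relation $\adj$ is symmetric. Hence it defines a graph $\Gamma$ on $\pi$, and $\tau$ is a labelling of $\Gamma$.
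\end{lem}
\pf Let $C_q\in F(p)$ with $q\neq p$, and let $P$ be a faithful irreducible $\mathbb F_pC_q$-module. Then $H=P\rtimes C_q\in\F$. Put $V=[\mathbb F_qH,P]$. The Sylow normalizers of $V\rtimes H$ are $H$ and the $q$-group $VC_q$, so $VH\in\F$. Since $O_{q'}(VH)=1$, we get $VH\in F(q)$ and hence $C_p\in F(q)$.\qed

\begin{lem}\label{key}
Let $p\in\pi$ and $H\in\F$. If $p$ is adjacent to all primes of $\pi(H)$ and $N_H(H_p)\in F(p)$, then $H\in F(p)$.
\end{lem}
\pf Let $C$ be the direct product of the groups $C_q$ with $q\in\pi(H)\setminus\{p\}$, so that $C\in F(p)$. Take a faithful irreducible $\mathbb F_pC$-module $U$, and put $V=\mathbb F_pH\otimes U$ and $G=V\rtimes(H\times C)$.

For $q\in\pi(C)$ we have $C_V(C_q)=0$, so a Sylow $q$-normalizer of $G$ lies in $H\times C\in\F$. A Sylow $p$-normalizer is $V(N_H(H_p)\times C)\in\mathcal S_pF(p)\subseteq\F$. Thus $G\in\F$. Now $VH\in\F$ and $O_{p'}(VH)=1$, so $VH\in F(p)$ and $H\in F(p)$.\qed

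\begin{prop}\label{ext}
Let $\omega\ne\emptyset$ be a clique and $\F_\omega=\bigcap_{p\in\omega}F(p)$. Let $U$ be a normal $\omega$-subgroup of $G$. If $G/U$ and all composition factors of $U$ lie in $\F_\omega$, then $G\in\F_\omega$.
\end{prop}
\pf Call a simple $\omega$-group $K\in\F_\omega$ \emph{good} if $K\wr Y\in\F_\omega$ for all $Y\in\F_\omega$. The proposition holds when the composition factors of $U$ are good. Indeed, let $N\cong K^n$ be a minimal normal subgroup of $G$ inside $U$. Then $Y=G/N\in\F_\omega$ by induction on $|U|$. By the Kaloujnine--Krasner theorem $G$ embeds in $N\wr Y$, which embeds in $(K\wr Y)^n$. It remains to show that every simple $\omega$-group $K\in\F_\omega$ is good.

First let $K=C_q$ with $q\in\omega$, and let $Y\in\F_\omega$. Clearly $C_q\wr Y\in F(q)$. For $p\in\omega\setminus\{q\}$, let $B$ be the tensor product of $\mathbb F_qY$ with a faithful irreducible $\mathbb F_qC_p$-module. Then
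\[L=B\rtimes(Y\times C_p)\in\mathcal S_qF(q)\subseteq\F.\]
Since $C_B(C_p)=0$, a Sylow $p$-normalizer of $L$ lies in $Y\times C_p\in F(p)$. By Lemma~\ref{key}, $L\in F(p)$. As $L$ contains $C_q\wr Y$, the group $C_q$ is good.

Now let $K$ be non-abelian. By induction its proper simple sections are good. We claim that
\begin{equation}\label{wr}
K^\Omega\rtimes Y\in\F\quad\mbox{for all $Y\in\F_\omega$ and all finite $Y$-sets }\Omega.
\end{equation}
We use induction on $|Y|$ and examine the Sylow normalizers. For $q\in\pi(K)$, a Sylow $q$-normalizer lies in $N_K(K_q)^\Omega\rtimes Y$, which belongs to $\F_\omega$ by the first paragraph. For $q\in\pi(Y)\setminus\pi(K)$ it is $K^\Delta\rtimes N_Y(Y_q)$, where $\Delta$ is the set of $Y_q$-orbits on $\Omega$. This group embeds in
\[\bigl(K^\Delta\rtimes(N_Y(Y_q)/Y_q)\bigr)\times N_Y(Y_q),\]
which lies in $\F$ by induction. This proves (\ref{wr}).

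Let $Y\in\F_\omega$ and $p\in\omega$. If $p\in\pi(K)$, then $O_{p'}(K\wr Y)=1$, and (\ref{wr}) gives $K\wr Y\in F(p)$. Otherwise let $\Omega=\mathbb F_pY$, and let $Y^*=\Omega\rtimes Y$ act affinely on $\Omega$. Since $C_p$ is good, $Y^*\in\F_\omega$, so $L=K^\Omega\rtimes Y^*\in\F$. A Sylow $p$-subgroup of $Y^*$ is transitive on $\Omega$ and is a Sylow subgroup of $L$. Its normalizer therefore lies in $K\times Y^*\in F(p)$, where $K$ is embedded diagonally. By Lemma~\ref{key}, $L\in F(p)$. Finally, $Y$ has a regular orbit on $\Omega$, so $L$ contains $K\wr Y$.\qed

\begin{thm}\label{shape}
$\F=\F(\Gamma,\tau)$.
\end{thm}
\pf Put $\mathcal L=\F(\Gamma,\tau)=LF(f)$. Since $F(p)\subseteq f(p)$, we have $\F\subseteq\mathcal L$. For the converse it is enough to prove that $\mathcal L\cap f(p)\subseteq F(p)$ for all $p\in\pi$.

Let $H$ be a counterexample of least order, over all $p$. It has a unique minimal normal subgroup $N\cong K^n$, with $K$ simple. For $q\in\pi(K)$ we have $O_{q'}(H)=1$. Hence $H\in f(q)$ for every $q$ in $\omega=\pi(K)\cup\{p\}$. It follows that $\omega$ is a clique and $K\in\F_\omega$. By minimality $H/N\in\F_\omega$. Proposition~\ref{ext} gives $H\in F(p)$, a contradiction.\qed

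\section{Proof of the Main Theorem}\label{proof}
Most of this section is occupied by the following result, which passes from Sylow normalizers to Sylow graphs.

\begin{thm}\label{as}
Let $\tau$ be a labelling of $\Gamma$, and suppose that $\F=\F(\Gamma,\tau)$ contains every simple group in $\N\F$. If $G$ is almost simple with socle $S$ and $\Gamma_A(G)\subseteq\Gamma$, then $S$ is full.
\end{thm}

We assume these hypotheses until the theorem is proved, and go through the simple groups. The idea is to climb a chain of groups ending in $S$. Once a term is full, it supplies the edges needed to put the Sylow normalizers of the next term in $\F$.

For $s\in\pi(S)$, let $z_s\in S$ be any element of order $s$ which is central in a Sylow $s$-subgroup of $G$. Lemma~\ref{arrow}(b) gives:
\begin{itemize}
\item[$(*)$] If $z_s$ is conjugate to $z_s^k$ in $G$, then $s$ is adjacent to every prime dividing the order of $k$ modulo $s$. In particular, if $S_s$ is cyclic, then $s$ is adjacent to all primes of $\pi(A_s(S))$.
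\end{itemize}

\subsection*{Alternating and sporadic groups}
\begin{lem}\label{small}
Suppose that $2\adj3$.

(a) Let $u$ be a power of a prime $r$. If $2$ is adjacent to all primes dividing $u^2-1$, and $r$ to all primes dividing $(u-1)/(2,u-1)$, then $L_2(u)$ is full.

(b) Let $n\ge5$. If each prime $s$ with $5\le s\le n$ is adjacent to all primes dividing $(s-1)/2$, then $\Alt(n)$ is full.
\end{lem}
\pf (a) This is clear for $u\le3$. For $u\geq 4$ the Sylow normalizers are Borel subgroups, dihedral groups, $2$-groups or $\Alt(4)$. They lie in $\F$ by Lemma~\ref{full}(b).

(b) The case $n=5$ is (a) with $u=4$. Let $n>5$ and assume that $K=\Alt(n-1)$ is full. Let $M$ be a Sylow $p$-normalizer of $\Alt(n)$. If $p=n$, then $M=C_n\rtimes C_{(n-1)/2}\in\F$. Let $p<n$. The non-abelian composition factors of $M$ are alternating of degree less than $p$. If $n$ is prime, then $n\nmid|M|$, since otherwise $M$ would be primitive with a non-trivial normal $p$-subgroup. Thus $M$ is a $\pi(K)$-group, and it is full by Lemma~\ref{full}(a). So $\Alt(n)\in\N\F$.\qed

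\begin{prop}\label{spor}
Theorem~\ref{as} holds if $S$ is alternating, sporadic or the Tits group.
\end{prop}
\pf In $\Alt(n)$, $n\ge5$, elements of order $3$ are real, and an element $z$ of prime order $s$ is conjugate to $z^{k^2}$ whenever $s\nmid k$. So $(*)$ and Lemma~\ref{small}(b) apply.

For the other groups put $\rho=\{s\in\pi(S)\mid s\le13\}$. We use the following facts from the character tables and Sylow normalizers in \cite{Atlas,Wi} and \cite[Table 5.3]{GLS}.
\begin{itemize}
\item Elements of order $3$ are real. An element $z$ of order $s\in\rho$ is conjugate to $z^{k^2}$ whenever $s\nmid k$.
\item For $s\in\rho$, the Sylow $s$-normalizer is a $\rho$-group. For $s\in\pi(S)\setminus\rho$ we have $|S_s|=s$, and $N_S(S_s)/S_s$ is abelian or a $\rho$-group.
\item If a Sylow normalizer is insoluble, then $7,11\in\rho$, and its non-abelian composition factors are $\Alt(5)$ or $L_2(7)$.
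\end{itemize}
We have $2,3,5\in\rho$. By $(*)$, $2\adj3$ and each odd $s\in\rho$ is adjacent to the primes dividing $(s-1)/2$. Choose $K$ with $\pi(K)=\rho$ as follows; the list covers all sets $\rho$ that occur.
\[\begin{array}{c|cccc}
\rho\setminus\{2,3,5\}&\emptyset&\{7\}&\{7,11\}&\{7,11,13\}\\
K&\Alt(5)&\Alt(7)&\Alt(11)&\Alt(13)\\ \hline
\rho\setminus\{2,3,5\}&\{11\}&\{13\}&\{7,13\}&\\
K&L_2(11)&L_2(25)&L_2(64)&
\end{array}\]
By Lemma~\ref{small}, $K$ is full. In the last two cases this uses the edges $3\adj5$ and $2\adj7$, supplied by $\Alt(5)$ and $\Alt(7)$ respectively. Now Lemma~\ref{full}(a),(b) and $(*)$ show that $S\in\N\F$.\qed

\subsection*{Edges in groups of Lie type}
From now on $S=\mathbf G_\sigma/Z$, where $\mathbf G$ is simple and simply connected in characteristic $r$, $\sigma$ is a Steinberg endomorphism and $Z=Z(\mathbf G_\sigma)$. Let $\mathbf T$ be the standard maximal torus and $W$ the Weyl group of $\mathbf G$. For a power $k$ of $r$, the map $\sigma_k\colon x_\alpha(c)\mapsto x_\alpha(c^k)$ raises the elements of $\mathbf T$ to the $k$-th power. Define $q$ by $\sigma^2=\sigma_q$ for Suzuki and Ree groups, and otherwise by $\sigma=\sigma_q\gamma$, with $\gamma$ a possibly trivial graph automorphism.

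As in \cite{KMP}, $S$ is \emph{fine} if its root system is not $A_n$ ($n>1$), $D_{2n+1}$ or $E_6$. Equivalently, $-1\in W$. Put $\epsilon=-1$ if $S$ is twisted and not fine, and $\epsilon=1$ otherwise. If an odd prime divides $|Z|$, then it divides $q-\epsilon$ and $S$ is not fine.

\begin{lem}\label{power}
Let $s\in\pi(S)\setminus\{2,r\}$.

(a) If $S$ is fine, then $s\adj2$.

(b) Unless $S$ is a Suzuki group, a Ree group or ${}^3D_4(q)$, the prime $s$ is adjacent to every prime dividing the order of $\epsilon q$ modulo $s$.

(c) If $s\nmid|Z|$ and $\varphi\in\Aut(S)$ is induced by $\sigma_k$, then $z_s^\varphi$ is conjugate to $z_s^k$ in $S$.
\end{lem}
\pf We may assume that $s\nmid|Z|$, and lift $z_s$ to $x\in\mathbf G_\sigma$ of order $s$. The group $C_{\mathbf G}(x)$ is connected. By the Lang--Steinberg theorem, an element of $\mathbf G_\sigma$ conjugate to $x$ in $\mathbf G$ is conjugate to it in $\mathbf G_\sigma$. The same holds for the powers of $x$.

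Since $x$ has a conjugate in $\mathbf T$, the element $\sigma_k(x)$ is conjugate to $x^k$. This proves (c). If $-1\in W$, then $x$ is real. From $x=\sigma(x)$ we see that $x$ is conjugate to $x^q$ if $\gamma=1$, and to $x^{q^2}$ if $\gamma^2=1$. If $\epsilon=-1$, then $\gamma$ acts on $\mathbf T$ as an element of $-W$, so $x$ is conjugate to $x^{-q}$. Now (a) and (b) follow from $(*)$.\qed

\begin{lem}\label{torus}
(a) Let $S$ be not fine and let $s$ be an odd prime dividing $q-\epsilon$. Then $s\adj2$. If $\epsilon=1$, then $z_s$ can be chosen in the Cartan subgroup of $S$.

(b) If $S=D_4(q)$ and $s\ge5$ is a prime dividing $q-1$, then $s\adj3$.
\end{lem}
\pf The Chevalley involution $\theta\colon x_\alpha(c)\mapsto x_{-\alpha}(-c)$ inverts $\mathbf T$ and commutes with $\sigma_r$. Both maps fix the standard representatives $n_\alpha(1)$ of the reflections. If $\epsilon=-1$, we may take $\sigma=\sigma_q\theta$ in this proof.

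Let $H$ and $N$ be the images in $S$ of $\mathbf T_\sigma$ and of the group generated by the $n_\alpha(1)$. Let $\hat H\ge H$ be the corresponding torus of inner-diagonal automorphisms, so that $|\hat H:H|=|Z|$. Let $\Phi\le\Aut(S)$ be induced by $\langle\sigma_r,\theta\rangle$ in (a), and by $\langle\sigma_r\rangle$ in (b). The group $\hat M=\hat HN\Phi$ satisfies $\hat M/\hat H\cong W\times\Phi$. By \cite[Theorem 2.5.1]{GLS}, the index of $S\hat M$ in $\Aut(S)$ is $1$ in (a) and $6$ in (b). The order formula shows that $s\nmid|S:HN|$.

In (a) it follows that $M=G\cap\hat M$ contains a Sylow $s$-subgroup of $G$. Since $1\ne H_s\unlhd M$, we can choose $z_s\in H$. As $N\le M$, the group $W$ is a quotient of $M$. All elements of a Weyl group are real. So if $s$ divides $|W|$, Lemma~\ref{arrow} gives $s\rightarrow2$ in $W$, hence in $M$, hence in $G$.

Suppose finally, in (a) or (b), that $s\nmid|W|$. Then $s\nmid|Z|$, and $H_s\Phi_s$ is a Sylow $s$-subgroup of $\Aut(S)$ normalized by $N$. Replacing $G$ by a conjugate, we may assume that $G\cap H_s\Phi_s$ is a Sylow subgroup of $G$. It too is normalized by $N$. Since $s$ is odd, $W$ acts faithfully on $H_s$. Thus $s\rightarrow t$ in $G$ for every $t\in\pi(W)$.\qed

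\medskip
Put $u=q^3$ if $S={}^3D_4(q)$, $u=q^2$ if $S={}^2F_4(q)$, and $u=q$ otherwise.

\begin{lem}\label{base}
If $S$ is not a Suzuki group, then $L_2(u)$ is full.
\end{lem}
\pf We check the hypotheses of Lemma~\ref{small}(a). We have $\pi(L_2(u))\subseteq\pi(S)$. By Lemmas \ref{power} and \ref{torus}, $2$ is adjacent to all primes dividing $u^2-1$. This gives $2\adj3$ if $r\ne3$, and completes the proof if $r=2$.

Let $r$ be odd, and let $UH$ be the standard Borel subgroup of $S$, with $U$ a Sylow $r$-subgroup. The order of $H$ is $(q-1)/2$ if $S=L_2(q)$, and is a multiple of $u-1$ otherwise. We claim that $r\adj s$ for every prime $s$ dividing both $u-1$ and $|H|$.

After conjugation, $G$ has a Sylow $r$-subgroup $UE$, where $E$ lies in the group generated by the standard field and graph automorphisms. If an element $h\in H$ of order $s$ centralizes $E$, then it normalizes $UE$. Since $C_S(U)\le U$, we then have $r\rightarrow s$.

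Suppose that $S=D_4(q)$ and $r=3$. For $s=2$ take $h=h_\alpha(-1)$, where $\alpha$ is the central node of the diagram. For odd $s$ use Lemma~\ref{torus}(b).

In all other cases $E=\langle\varphi\rangle$, with $\varphi$ induced by some $\sigma_k$. Take $h\in H$ of order $s$, so that $h^\varphi=h^k$. If $k\equiv1\pmod s$, we are done. Otherwise $s$ is odd, and the order of $k$ modulo $s$ is a non-trivial power of $r$. Now $z_s^\varphi$ is conjugate to $z_s^k$. This follows from Lemma~\ref{power}(c) if $s\nmid|Z|$; if $s$ divides $|Z|$, then $\epsilon=1$ and we choose $z_s\in H$ by Lemma~\ref{torus}(a). By $(*)$, $s\adj r$, and the claim is proved.

It remains to obtain $2\adj3$ when $S=L_2(3^a)$ with $a$ odd. If $|G:S|$ is odd, then $N_S(S_2)\cong\Alt(4)$ gives $2\rightarrow3$ in $G$. Otherwise $G$ contains $PGL_2(3^a)$, so $z_3$ is real in $G$ and $(*)$ applies.\qed

\subsection*{Suzuki and Ree groups}
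\begin{prop}\label{ree}
Theorem~\ref{as} holds if $S$ is a Suzuki or a Ree group.
\end{prop}
\pf We take the Sylow normalizers from \cite{Su,Kl,Ma91}. In $\Sz(q)$ each is an extension of a $2$-group by a cyclic group of odd order, or of a cyclic group of odd order by a $2$-group. They lie in $\F$ by Lemmas \ref{power}(a) and \ref{full}(b).

Let $S$ be a Ree group and $K=L_2(u)$, which is full. For $s\in\pi(S)\setminus\pi(K)$ the group $S_s$ is cyclic, and its normalizer is a cyclic maximal torus extended by a group of order $6$ or $12$. This lies in $\F$ by $(*)$ and Lemma~\ref{full}(c). The other Sylow normalizers are soluble $\pi(K)$-groups, except possibly for the Sylow $2$-normalizer $2^3{:}7{:}3$ of ${}^2G_2(q)$. In that group either $7\in\pi(K)$ or $|A_7(S)|=6$, so $\{2,3,7\}$ is a clique. Hence $S\in\N\F$.\qed

\subsection*{The remaining groups of Lie type}
The next table assigns to a group $X$ a section $K$. All groups are taken modulo their centres, and $L_2^\eta(q)=B_1(q)=C_1(q)=L_2(q)$. The sign $\eta=-$ denotes the twisted form, and $\eta=+$ where no sign is shown. Call a prime $s$ \emph{new} for $X$ if $s\in\pi(X)\setminus\pi(K)$. The last two columns refer to new primes.
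\[\begin{array}{l|l|l|l}
X&K&\mbox{order of $\eta q$ mod $s$}&|A_s(X)|\\ \hline
L_n^\eta(q),\ n\ge3&L_{n-1}^\eta(q)&n&n\\
B_n(q),\ n\ge2&B_{n-1}(q)&2n,\mbox{ or $n$ if $n$ is odd}&2n\\
C_n(q),\ n\ge2&C_{n-1}(q)&2n,\mbox{ or $n$ if $n$ is odd}&2n\\
D_n^\eta(q),\ n\ge5\mbox{ odd}&B_{n-1}(q)&n&n\\
D_n^+(q),\ n\ge4\mbox{ even}&B_{n-1}(q)&\mbox{no new primes}&\\
D_n^-(q),\ n\ge4\mbox{ even}&B_{n-1}(q)&2n&n\\
G_2(q),\ q>2&L_2(q)&3,6&6,6\\
{}^3D_4(q)&L_2(q^3)&12&4\\
F_4(q)&B_4(q)&12&12\\
E_6^\eta(q)&F_4(q)&5,9&5,9\\
E_7(q)&E_6^+(q)&7,10,14,18&14,10,14,18\\
E_8(q)&E_7(q)&15,20,24,30&30,20,24,30
\end{array}\]

Let $W_X$ be the Weyl group of the algebraic group underlying $X$. Its non-abelian composition factors are sections of $K$. For classical $X$ this follows from the action of $\Alt(n)$ on the deleted permutation module, which makes it a section of $L_{n-1}^\pm(q)$. For type $E_n$ these factors are sections of $\Omega_8^+(2)$. Reducing the $E_8$-lattice modulo $r$ shows that $\Omega_8^+(2)$ is a section of $D_4(q)$, hence of $F_4(q)$ and of $K$. In the other cases $W_X$ is soluble. The abelian composition factors of $W_X$ have order $2$ or $3$, so $\pi(W_X)\subseteq\pi(K)$.

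The third column is read off from the order formulas. The cyclotomic factor of $|X|$ belonging to a new prime $s$ occurs only once, and $s\nmid|W_X|$. So $X_s$ is cyclic, and $A_s(X)$ is the relative Weyl group of the corresponding Sylow torus. Its order, in the fourth column, is taken from \cite{BMM} and \cite[\S25]{MT}.

\begin{lem}\label{step}
Let $(X,K)$ be a row of the table, with $X$ a $\pi$-group. If $K$ is full and each new prime $s$ is adjacent to all primes of $\pi(A_s(X))$, then $X$ is full.
\end{lem}
\pf Two of the groups $X$ are not simple. The group $U_3(2)$ is a $\{2,3\}$-group and so is full. For $B_2(2)\cong C_2(2)\cong\Sym(6)$ we have $2\adj5$, and Lemmas \ref{small}(b) and \ref{full}(a) apply. In the other cases it suffices to show that $X\in\N\F$.

A Borel subgroup of $X$ is a soluble $\pi(K)$-group, and so is every $\{2,3\}$-subgroup. By Lemma~\ref{malle}, we need only consider the image in $X$ of the normalizer $M$, in the finite simply connected group, of a non-trivial Sylow $e$-torus. Let $\mathbf L$ be the Levi subgroup centralizing this torus, and put $D=[\mathbf L,\mathbf L]_\sigma$. Then $M/\mathbf L_\sigma$ is a section of $W_X$, the group $\mathbf L_\sigma/D$ is abelian, and $|\mathbf L_\sigma|=|D|\,|Z^\circ(\mathbf L)_\sigma|$.

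We claim that $\pi(D)\subseteq\pi(K)$ and that the non-abelian composition factors of $D$ are sections of $K$. If $e\le2$, then $\mathbf L$ is a torus. Let $e>2$.
\begin{itemize}
\item If $X$ is classical, then $D$ is trivial or is, up to isogeny, a classical group of the same kind and of smaller rank. For $X=D_n^\eta(q)$ it has type $D_m^\pm(q)$ with $m<n$, and this is involved in $B_{n-1}(q)$.
\item For $G_2(q)$, ${}^3D_4(q)$ and $F_4(q)$ the Sylow $e$-torus is a maximal torus, so $D=1$.
\item For type $E_n$ the order formula shows that the Sylow $e$-torus has dimension at least $n-3$. So $[\mathbf L,\mathbf L]$ has rank at most $3$, and the factors of $D$ have type $L_2(q^i)$ with $i\le3$, $L_3^\pm(q)$ or $L_4^\pm(q)$. All of these are sections of $F_4(q)$.
\end{itemize}
This proves the claim. It follows that the Hall $\pi(K)'$-subgroup of $Z^\circ(\mathbf L)_\sigma$ is a normal abelian Hall $\pi(K)'$-subgroup of $M$, and that all non-abelian composition factors of $M$ are sections of $K$. Lemma~\ref{full}(c) completes the proof.\qed

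\medskip
\noindent\textbf{Proof of Theorem~\ref{as}.} By Propositions \ref{spor} and \ref{ree} and Lemma~\ref{base}, we may assume that $S$ occurs in the first column of the table. Passing repeatedly from $X$ to $K$ gives a chain of sections from $S$ down to $L_2(u)$, which is full. By Lemma~\ref{step}, it is enough to show that a new prime $s$ of any term $X$ is adjacent to all primes of $\pi(A_s(X))$.

For $S={}^3D_4(q)$ this is Lemma~\ref{power}(a). In the other cases each odd prime dividing $|A_s(X)|$ divides the order of $\epsilon q$ modulo $s$, and so is adjacent to $s$ by Lemma~\ref{power}(b). Suppose that $|A_s(X)|$ is even. Lemma~\ref{power} gives $s\adj2$ if $S$ is fine or if the order of $\epsilon q$ is even. This covers all terms $L_m^\epsilon(q)$, and the term $X=S$.

There remain the terms $X\ne S$ for $S=D_n^\epsilon(q)$ with $n$ odd and for $S=E_6^\epsilon(q)$, when $\epsilon q$ has odd order modulo $s$. Put $n=3$ in the second case. Since $s$ divides $|B_{n-1}(q)|$ or $|F_4(q)|$ respectively, this order is at most $n$. Hence $s\in\pi(L_n^\epsilon(q))\subseteq\pi(S)$. The argument just given, applied to the chain starting at $L_n^\epsilon(q)$, shows that this group is full. So $s\adj2$.\qed

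\subsection*{Arbitrary groups}
In the next two results $\Gamma$ is Sylow-closed, $\tau$ is admissible and $\F=\F(\Gamma,\tau)$. By Lemma~\ref{hall}(a), (G1) and (T1), every simple group in $\N\F$ lies in $\F$. Thus Theorem~\ref{as} applies to $\F$.

\begin{lem}\label{lift}
If $H\in\F$, $p\in\pi$ and $N_H(H_p)\in f(p)$, then $H\in f(p)$.
\end{lem}
\pf We may assume that $H\neq1$. Put $P=H_p$, and let $K$ be a simple direct factor of a minimal normal subgroup $M$ of $H$. By induction $H/M\in f(p)$, so we need only show that $K\in f(p)$.

If $p\in\pi(K)$, this holds because $K$ is full. If $P$ centralizes $M$, it holds because $M\le N_H(P)$. Otherwise $p$ divides $|H/C_H(M)|$, so $p$ is adjacent to all primes of $\pi(K)$. This settles the case of abelian $K$.

For non-abelian $K$, let $E$ be the image of $N_P(K)$ in $\Aut(K)$. The map $x\mapsto\prod x^g$, with $g$ running over a right transversal of $N_P(K)$ in $P$, embeds $C_K(E)$ in $C_M(P)$. Hence $C_K(E)\in f(p)$. Either $E=1$ or (T2) applies, and in both cases $K\in f(p)$.\qed

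\begin{thm}\label{suff}
If $A_p(G)\in f(p)$ for all $p\in\pi(G)$, then $G\in\F$.
\end{thm}
\pf Let $G$ be a counterexample of least order. It is a $\pi$-group, and the hypothesis passes to its quotients. So $G$ has a unique minimal normal subgroup $N$, with $G/N\in\F$ and $N\not\le\Phi(G)$. It suffices to prove that
\begin{equation}\label{cent}
C_G(G_p)\in f(p)\quad\mbox{for all }p\in\pi(N).
\end{equation}
Indeed, we then have $N_G(G_p)\in f(p)$, and Lemma~\ref{lift} gives $G/N\in f(p)$. We shall see along the way that $N\in f(p)$. Hence $G\in f(p)$ for all $p\in\pi(N)$, and $G\in\F$.

If $N$ is a $p$-group, then $C_G(G_p)\le C_G(N)=N\in f(p)$, as required. So let $N=S_1\times\dots\times S_n$, with the $S_i$ non-abelian simple. Put $G_1=N_G(S_1)$ and $L=G_1/C_G(S_1)$, and use bars for images in $L$. The group $L$ is almost simple with socle $S=\overline{S_1}$. Since $L/S$ is a section of $G/N$, it lies in $\F$.

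\smallskip
\emph{Claim. If $p\in\pi(S)$, $t\in\pi(L)$ and $p\not\adj t$, then $t\nmid|A_p(L)|$. Moreover, $C_L(L_p)$ covers a Sylow $t$-subgroup of $L/S$.}

\smallskip
Choose a Sylow $p$-subgroup $P$ of $G$ such that $P_1=P\cap G_1$ is a Sylow subgroup of $G_1$. Let $T$ be a Sylow $t$-subgroup of $N_G(P)$. By hypothesis $T$ centralizes $P$. It therefore normalizes $S_1$, because $P\cap S_1\ne1$. By Lemma~\ref{hall}(b), $TN/N$ is a Sylow subgroup of $G/N$, and hence of $G_1/N$. So $\overline T$ centralizes $\overline{P_1}$ and covers a Sylow $t$-subgroup of $L/S$.

It remains to show that a $t$-element $x\in S_1$ whose image normalizes $\overline{P_1}$ centralizes $P_1$. We have $[x,P_1]\le P\cap S_1$. Put $y=\prod x^g$, where $g$ runs over a right transversal of $P_1$ in $P$ containing $1$. Then $y$ is a $t$-element which normalizes $P\cap N$ and is fixed by $P$ modulo $P\cap N$. Thus $y$ normalizes $P$, and so centralizes it. Hence $P_1$ centralizes the $S_1$-component $x$ of $y$. The claim follows.

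\smallskip
For $p\in\pi(L)\setminus\pi(S)$ we have $A_p(L)\cong A_p(L/S)\in f(p)$. Together with the claim, this gives $\Gamma_A(L)\subseteq\Gamma$. By Theorem~\ref{as}, $S$ is full.

Let $t\in\pi(L)\setminus\pi(S)$. By the claim, a prime of $\pi(S)$ not adjacent to $t$ does not divide $|S:C_S(L_t)|$. By (G2), $t$ is adjacent to all primes of $\pi(S)$. Since $L/S$ is soluble, we obtain $L\in f(p)$ for all $p\in\pi(S)$.

The group $\bigcap_iN_G(S_i)$ embeds in $L^n$, and so lies in $f(p)$ for these $p$. It contains both $N$ and $C_G(G_p)$. This proves (\ref{cent}) and the theorem.\qed

\medskip
\noindent\textbf{Proof of the Main Theorem.} Assume (iii). Then $F(p)=f(p)\cap\F$, and (ii) follows from Lemma~\ref{hall}(a) and Theorem~\ref{suff}. By (T1), a simple group $T$ lies in $F(p)$ if and only if $p\in\tau(T)$. So $\F$ determines $\Gamma$ and $\tau$. We noted in Section~2 that $\F(\Gamma,\tau)$ is always subgroup-closed. Next, (ii) implies (i), because $A_p(G)=A_p(N_G(G_p))$.

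Assume (i), and define $\Gamma$ and $\tau$ as in Section~\ref{props}. By Theorem~\ref{shape}, $\F=\F(\Gamma,\tau)$. Theorem~\ref{as} shows that a simple group with Sylow graph inside $\Gamma$ is full. This gives (G1) and the first half of (T1). The second half holds because $\tau(S)\ne\emptyset$ implies $S\in\F$.

In the situation of (T2), the group $SE$ lies in $\F$ by the local definition. Also $N_{SE}(E)=C_S(E)\times E\in f(t)\cap\F=F(t)$. Lemma~\ref{key} gives $SE\in F(t)$, so $t\in\tau(S)$.

Finally let $(S,E)$ be as in (G2). Then $S$ is full and $t\in\pi$. It is enough to show that $SE\in\F$, for then $SE\in f(p)$ for every $p\in\pi(S)$. Suppose not, and take an $E$-invariant subgroup $U\le S$ minimal with $UE\notin\F$.

Some Sylow normalizer of $UE$ lies outside $\F$, whereas $N_{UE}(E)=C_U(E)\times E\in\F$. Hence $N_U(P)E\notin\F$ for an $E$-invariant Sylow $p$-subgroup $P\ne1$ of $U$. By minimality $P\unlhd UE$. By the Schur--Zassenhaus theorem $P$ has a complement $U_1E$ with $U_1<U$, so $UE/P\in\F$. Lemma~\ref{full}(b) now shows that $UE/C_{UE}(P)\notin f(p)$. As $U\in f(p)$, it follows that $p\not\adj t$ and $[P,E]\ne1$.

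By the hypothesis of (G2), $p\nmid|S:C_S(E)|$, so $E$ centralizes a Sylow $p$-subgroup of $S$. By coprime action, the $E$-invariant Sylow $p$-subgroups of $S$ are conjugate under $C_S(E)$, and one of them contains $P$. Thus $[P,E]=1$, a contradiction.\qed

\section{Applications: recognition from Sylow normalizers}\label{appl}
The \emph{covering-formation} $\F_\Gamma$ of a graph $\Gamma$ is locally defined, at each $p\in\pi$, by the class of groups whose prime divisors are all adjacent to $p$ (see \cite{DGP,KMP}). The primes of each composition factor of a group in $\F_\Gamma$ form a clique. Hence $\F_\Gamma=\F(\Gamma,\tau_0)$, where
\[\tau_0(T)=\{p\mid\pi(T)\cup\{p\}\mbox{ is a clique}\}.\]
This labelling is always admissible, and it is the largest admissible one.

\begin{cor}\label{cover}
$\N\F_\Gamma=\F_\Gamma$ if and only if $\Gamma$ is Sylow-closed. In that case the following are equivalent for a $\pi$-group $G$:

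(a) $G\in\F_\Gamma$;

(b) $G$ has a nilpotent Hall $\{p,q\}$-subgroup for all non-adjacent $p,q\in\pi$;

(c) $\Gamma_A(G)\subseteq\Gamma$.
\end{cor}
\pf The first assertion follows from the Main Theorem, since the graph attached to $\F_\Gamma$ in Section~\ref{props} is $\Gamma$. Lemma~\ref{hall}(b) shows that (a) implies (b), and clearly (b) implies (c).

Let $G$ be a group of least order which satisfies (c) but not (a). As in Theorem~\ref{suff}, it has a unique minimal normal subgroup $N$, and $G/N\in\F_\Gamma$. If $N$ is non-abelian, its simple factors are full, because that part of the proof of Theorem~\ref{suff} used only (c) and $G/N\in\F_\Gamma$. So all composition factors of $G$ are full, and the primes of each simple section of $G$ form a clique. By the definition of $\tau_0$, (c) now gives $A_p(G)\in f(p)$ for all $p\in\pi(G)$. Theorem~\ref{suff} yields a contradiction.\qed

\medskip
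Murashka and Vasil'ev \cite[Problem 1]{MV} ask which classes are \emph{recognized} by a given graph, in the sense that membership depends only on that graph. They obtain necessary conditions for the directed Sylow graph. For subgroup-closed saturated formations we can give the complete answer.

\begin{cor}
A non-empty subgroup-closed saturated formation $\F$ is recognized by the directed Sylow graph if and only if $\F=\F_\Gamma$ with $\Gamma$ Sylow-closed.
\end{cor}
\pf Sufficiency follows from Corollary~\ref{cover}. Conversely, let $\F$ be recognized and let $G\in\N\F$. The direct product $H$ of the Sylow normalizers of $G$ lies in $\F$ and has the same graph as $G\times H$. So $G\in\F$, and $\F=\F(\Gamma,\tau)$ as in the Main Theorem.

Let $T$ be simple, and suppose that $\omega=\pi(T)\cup\{p\}$ is a clique. The group $H=\prod_{a,b\in\omega}C_a\wr C_b$ lies in $\F$ and has the same graph as $H\times(C_p\wr T)$. Hence $C_p\wr T\in\F$ and $p\in\tau(T)$. Thus $\tau=\tau_0$.\qed

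\begin{cor}
Let $\F$ be a non-empty subgroup-closed saturated formation with $\N\F=\F$. Then $\F$ is a Fitting class. If it contains all dihedral groups, then it contains all groups.
\end{cor}
\pf Every $\F(\Gamma,\tau)$ is a Fitting class. If $\F$ contains the dihedral groups, then $2$ is adjacent to every prime. By Lemma~\ref{small}(a) all the groups $L_2(2^n)$ are full, so $\Gamma$ is complete. Given $p$, each simple group $T$ is a section of some $\Alt(n)$ with $n\ge\max(5,p)$. So $p\in\tau(T)$ by (T1).\qed

\begin{ex}
The non-abelian simple $\{2,3,5\}$-groups are $\Alt(5)$, $\Alt(6)$ and $U_4(2)$. Their Sylow graphs contain the edges $\{2,3\}$ and $\{2,5\}$, and that of $\Alt(5)$ has no other edge. So this path is the only graph on $\{2,3,5\}$ which is not Sylow-closed. The labelling is forced, and exactly seven formations of characteristic $\{2,3,5\}$ satisfy the conditions of the Main Theorem.
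\end{ex}

\begin{ex}
Let $\Gamma$ be complete on $\pi=\{2,5,7,13,p\}$, where $p\notin\{2,3,5,7,13\}$. The only non-abelian simple $\pi$-group is $\Sz(8)$ (see \cite{DDG,KMP}), and its outer automorphism group has order $3$. There are two admissible labellings, with $\tau(\Sz(8))=\pi$ or $\pi\setminus\{p\}$. The second gives the example of \cite{DDG}.
\end{ex}

The soluble groups do not satisfy (i), as $\Alt(5)$ shows. One might still hope to detect solubility from the Sylow normalizers by some other rule. Our last result excludes this. The device of cancelling discrepancies by direct factors is modelled on Piwek's solution of Thompson's problem on element orders \cite{Pi}.

\begin{thm}\label{sol}
There are a soluble group $G$ and an insoluble group $H$ of the same order such that $N_G(G_p)\cong N_H(H_p)$ for every $p\in\pi(G)$.
\end{thm}
\pf Write $\nu_p(X)=N_X(X_p)$, and let $\{p,q,r\}=\{2,3,5\}$. Let $Y=(B_p\times B_q)\rtimes C_r$, where $B_p$ and $B_q$ are faithful irreducible modules for $C_r$ over $\mathbb F_p$ and $\mathbb F_q$. The module $R=[[\mathbb F_rY,B_p],B_q]$ is non-zero, and $C_R(B_p)=C_R(B_q)=0$. For $X=R\rtimes Y$ we have $\nu_p(X)=\nu_q(X)=Y$ and $\nu_r(X)=RC_r$.

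The group $X$ acts on the set $R$ in two ways: affinely, and linearly through its quotient $Y$. Given a $\{p,q\}$-group $K$, form the two corresponding soluble groups $K^R\rtimes X$. Their Sylow $p$- and $q$-normalizers lie in the common subgroup $K^R\rtimes Y$, and so agree. Their Sylow $r$-normalizers are $K^c\times RC_r$, where $c$ is the number of orbits of $RC_r$ on $R$. For the affine action $c=1$. For the linear action $c=1+m_r$, where $m_r\ge1$ does not depend on $K$.

Put $m=m_2m_3m_5$. Taking direct powers, we obtain soluble groups $U_r(K)$ and $V_r(K)$ with isomorphic Sylow $p$- and $q$-normalizers and with
\[\nu_r(V_r(K))\cong\nu_r(U_r(K))\times K^m.\]

Let $G_0=\Alt(4)\times\Sym(3)\times\Dih(10)$ and $H_0=\Alt(5)\times C_2^2\times C_3$. The Sylow $2$-, $3$- and $5$-normalizers of $\Alt(5)$ are the three factors of $G_0$. Hence $\nu_r(G_0)\times K_r\cong\nu_r(H_0)\times J_r$ for the following $r'$-groups:
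\[\begin{array}{c|ccc}
r&2&3&5\\ \hline
K_r&C_3&C_2^2&C_2^2\times C_3\\
J_r&1&\Dih(10)&\Alt(4)\times\Sym(3)
\end{array}\]
Therefore the groups
\[G=G_0^m\times\prod_r\bigl(V_r(K_r)\times U_r(J_r)\bigr),\qquad
H=H_0^m\times\prod_r\bigl(U_r(K_r)\times V_r(J_r)\bigr)\]
have isomorphic Sylow normalizers for the primes $2$, $3$ and $5$, and so also the same order. The first is soluble and the second is not.\qed

\end{document}
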